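# Holonomic modules over Cherednik algebras at arbitrary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that direct image along an open embedding preserves holonomicity for modules over Cherednik algebras. This holds for every smooth variety with a finite group action, every parameter and every twist. More generally, such direct images never increase the holonomic defect. We also prove, for all parameters, that holonomic modules have finite length and that the generalized Bernstein inequality holds. This removes the genericity condition from the work of Bellamy, Etingof and Thompson. For Cherednik algebras, it also establishes a theorem of Losev whose published proof has a gap.

## 1. Introduction

Let $\mathbb F$ be an algebraically closed field of characteristic zero. Let a finite group $W$ act on a smooth variety $X$ that is covered by $W$-stable affine open sets. Let $\mathcal H=\mathcal H_{\omega,c}(X,W)$ be Etingof's sheaf of Cherednik algebras [E].

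A coherent $\mathcal H$-module $M$ has a singular support in $T^*X/W$. We write $\operatorname{SS}(M)$ for its preimage in $T^*X$. The module is *holonomic* if $\operatorname{SS}(M)$ is isotropic. This agrees with Losev's definition by symplectic leaves; see [BET, §2].

### Previous results

Thompson [T, Theorem 5.1] proved that direct image from a $W$-stable affine open subset preserves holonomicity when $X$ is a vector space and $c$ is regular.

The strongest results to date are those of Bellamy, Etingof and Thompson [BET]. They deduce preservation of holonomicity on general $X$ from two statements:

- **(FL)** Holonomic modules have finite length.
- **(EP)** An irreducible holonomic module on a principal open subset extends, locally on $X$, to an irreducible holonomic module.

The first version of [BET] derived these for all $c$ from Losev's generalized Bernstein inequality and its consequences [L, Theorems 1.1 and 1.2]. Losev later announced a gap in the proof of his Theorem 1.1; see [BET, §1.2].

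The revised [BET] proves (FL) and (EP) only under a genericity condition. Roughly, for the reflection subgroup of each stabilizer, $c$ must be spherical on the factors of type $G(m,p,n)$ and regular on all other factors. This excludes, for example, the aspherical parameters for $S_n$ and all non-regular parameters for $E_8$. The authors state the expectation that (FL) and (EP) hold for all $c$.

### New results

Let $\Omega$ be the symplectic form on $T^*X$. For a closed subvariety $V\subset T^*X$, let $\rho(V)$ be the least $p\ge0$ such that $\Omega^{p+1}$ vanishes on the smooth locus of $V$. Define the *defect* of a coherent module by
$$\delta(M)=\rho(\operatorname{SS}(M)).$$
Thus $M$ is holonomic exactly when $\delta(M)=0$. For a nonzero $\mathcal D$-module on a connected variety, this is the classical holonomic defect $\dim \operatorname{SS}(M)-\dim X$.

In the two theorems below, $c$ and $\omega$ are arbitrary.

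**Theorem A.** *Let $j:U\to X$ be the inclusion of a $W$-stable open subset, and let $M$ be a coherent $\mathcal H|_U$-module.*

1. *Every coherent submodule of every $R^ij_*M$ has defect at most $\delta(M)$.*
2. *If $M$ is holonomic, then every $R^ij_*M$ is coherent and holonomic.*
3. *Holonomic $\mathcal H$-modules have finite length. Every irreducible holonomic module on $U$ is the restriction of an irreducible holonomic module on $X$.*

Write $\operatorname{GK}$ for Gelfand–Kirillov dimension, with $\operatorname{GK}(0)=-\infty$.

**Theorem B.** *Let $X$ be affine, let $H=\Gamma(\mathcal H)$, and let $M\neq0$ be a finitely generated $H$-module.*

1. *We have $\operatorname{GK}(H/\operatorname{Ann}M)\le 2\operatorname{GK}(M)$, with equality if $M$ is holonomic. In fact, for each $k\geq 0$ there is a single ideal $I_k$ with $\operatorname{GK}(H/I_k)\le 2k$ that kills all finitely generated modules of GK dimension at most $k$.*
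2. *With $Q$ ranging over the nonzero quotients of $M$,*
$$\delta(M)=\max_Q\Big(\operatorname{GK}(Q)-\tfrac12\operatorname{GK}(H/\operatorname{Ann}Q)\Big).$$
3. *If $M$ is simple, then $\operatorname{SS}(H/\operatorname{Ann}M)/W$ is the closure of one symplectic leaf. Every irreducible component of $\operatorname{SS}(M)/W$ meets this leaf, in a coisotropic subvariety.*
4. *For a rational Cherednik algebra, the Bernstein filtration and the order filtration give the same defect.*

For Zariski locally trivial $\omega$, the next statements are proved in [BET] conditionally on (FL) and (EP); see [BET, §§1.2–1.4]. Theorem A(3) makes them unconditional.

**Corollary C.** *Let $\omega$ be Zariski locally trivial and let $c$ be arbitrary. For every $c$-melys morphism $\varphi$, the functors $\varphi^!$ and $\varphi_+$ preserve bounded complexes with holonomic cohomology. All Ext groups between holonomic $\mathcal H$-modules are finite-dimensional.*

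Here an equivariant morphism $\varphi:X'\to X$ is *$c$-melys* if $\varphi^{-1}(Z)\subset (X')^w$ for every reflection $(w,Z)$ with $c(w,Z)\ne0$.

### Method

As in [L], we microlocalize along a component of the singular support and split off a slice algebra. The splitting is a version of the construction of Bezrukavnikov and Etingof [BE]. The new ingredient is Lemma 3.1. Applied to the Euler element, it forces the slice algebra to act through a finite-dimensional quotient, even for non-holonomic modules. The last section uses Bernstein's modules $Mf^s$ [Be], which were introduced for Cherednik algebras in [BET]. The proofs of Theorems A and B use no theorem of [L].

## 2. Preliminaries

Until §6.3, $X$ is affine and $H=H(X,W)$ is the algebra of global sections.

### 2.1. The algebras

Represent $\omega$ by a closed invariant 2-form. The twisted differential operators $D_\omega$ are generated by functions and operators $\nabla_v$, for vector fields $v$, with
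$$[\nabla_v,\phi]=v(\phi),\qquad[\nabla_v,\nabla_{v'}]=\nabla_{[v,v']}+\omega(v,v').$$
A *reflection* is a pair $(w,Z)$ with $Z$ a codimension one component of $X^w$. The sheaf $\mathcal H$ is locally generated by functions, $W$, and the Dunkl operators
$$D_v=\nabla_v+\sum_{(w,Z)}\tilde c(w,Z)\frac{v(f_Z)}{f_Z}(w-1).$$
Here $f_Z$ is a local equation of $Z$, and $\tilde c=2c/(1-\lambda)$, where $\lambda$ is the eigenvalue of $w$ on the conormal bundle of $Z$.

For the order filtration, the PBW theorem [E] gives
$$\operatorname{gr}H=\mathcal O(T^*X)\rtimes W .$$
This algebra is finite over its central subalgebra $A=\mathcal O(T^*X)^W$. The singular support of $M$ is the support of $\operatorname{gr}M$ over $A$, for any good filtration.

We use two standard consequences of the definition and PBW.

**(a)** Let $X'\to X$ be an equivariant étale map of affine varieties that preserves stabilizers. It is the base change of the étale map $X'/W\to X/W$. Pullback gives a filtered algebra homomorphism $H\to H(X',W)$, and
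$$H(X',W)=\mathcal O(X')^W\otimes_{\mathcal O(X)^W}H$$
compatibly with filtrations. In particular, for $f\in\mathcal O(X)^W$, the algebra of $X_f=\{f\ne0\}$ is the Ore localization $H_f$.

**(b)** If $X=W\times^G X^\circ$ and $\epsilon$ is the characteristic function of $X^\circ$, then $\epsilon H\epsilon=H(X^\circ,G)$.

For a representation $\mathfrak h$ of a finite group $G$, write $H_c(\mathfrak h,G)$ for the rational Cherednik algebra. It is generated by $G$, linear coordinates $t_i$, and commuting Dunkl operators $y_i$.

### 2.2. Flats and leaves

A *flat* is a connected component $Y$ of $X^G$ for some subgroup $G\le W$. We regard $T^*Y$ as a component of $(T^*X)^G$. This embedding does not depend on the choice of $G$, and an inclusion of flats $Y\subset Y'$ gives $T^*Y\subset T^*Y'$.

Subscripts on groups denote pointwise stabilizers. The symplectic leaves of $T^*X/W$ are the images of the sets $\{\lambda\in T^*Y:W_\lambda=W_Y\}$. These sets map onto the leaves by symplectic étale maps. The zero set of a Poisson ideal of $A$ is a union of leaves. See [BG] and [BET, §2].

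Let $\Lambda\subset T^*X$ be closed and irreducible. It lies in $T^*Y_\Lambda$ for a unique component $Y_\Lambda$ of $X^{W_\Lambda}$. Put
$$k(\Lambda)=\dim Y_\Lambda .$$
The general point of $\Lambda$ lies over the leaf attached to $Y_\Lambda$, which has dimension $2k(\Lambda)$.

Let $X_{\le k}$ be the union of the flats of dimension at most $k$. Equivalently,
$$X_{\le k}=\{x:\dim (T_xX)^{W_x}\le k\}.$$
Let $\mathfrak a_k=\mathfrak a_k(X)\subset\mathcal O(X)$ be its radical ideal. These ideals are $W$-stable and decrease with $k$.

The *slices* of $X$ are the triples $(W_x,\ T_xX/(T_xX)^{W_x},\ c_x)$, where $c_x$ is the restriction of $c$ to the reflections through $x$. There are finitely many up to isomorphism.

### 2.3. Dimension and involutivity

We need two published theorems.

**Gabber's theorem** [G, Theorem II]. *Let $C$ be an $\hbar$-torsion-free $\mathbb F[\hbar]$-algebra with $C/\hbar C$ commutative and Noetherian. Let $P$ be a finitely generated $\hbar$-torsion-free $C$-module. Then the radical of $\operatorname{Ann}_{C/\hbar C}(P/\hbar P)$ is closed under the Poisson bracket.*

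**The McConnell–Stafford theorem** [MS]. *Suppose an $\mathbb N$-filtered algebra has finitely generated commutative associated graded algebra. Then $\operatorname{GK}(M)=\operatorname{GK}(\operatorname{gr}M)$ for every module $M$ with a good filtration.*

To apply them, let $\mathsf H=\bigoplus_i H_{\le i}\hbar^i$ be the Rees algebra. Let $B\subset\mathsf H$ be the preimage of $A\subset \mathsf H/\hbar\mathsf H$. Since $A$ is central, $[B,\mathsf H]\subset\hbar\mathsf H$.

For $b,b'\in B$, the class of $\hbar^{-1}[b,b']$ in $\operatorname{gr}H$ depends only on the images $\bar b,\bar b'\in A$. It equals $\{\bar b,\bar b'\}$. This can be checked off the reflection hypersurfaces, where $\mathcal H=D_\omega\rtimes W$. Hence $[B,B]\subset\hbar B$.

So $B/\hbar B$ is commutative. It is a square-zero extension of $A$ by the finite $A$-module $(\operatorname{gr}H)/A$, and is therefore finitely generated. Moreover, $\mathsf H$ is finite over $B$, and $B$ is the Rees algebra of a second filtration of $H$. Good filtrations of modules remain good for this second filtration. It follows that
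$$\operatorname{GK}(M)=\dim\operatorname{SS}(M).\tag{2.1}$$

Gabber's theorem applies to $B$ and any finitely generated $\hbar$-torsion-free $\mathsf H$-module. Applied to the Rees module of $M$, it shows that each component $\Lambda$ of $\operatorname{SS}(M)$ is coisotropic in $T^*Y_\Lambda$. So $\Omega|_\Lambda$ has generic rank $2(\dim\Lambda-k(\Lambda))$. For $M\ne0$ we obtain
$$k(\Lambda)\le\dim\Lambda,\qquad \delta(M)=\max_\Lambda\big(\dim\Lambda-k(\Lambda)\big),\tag{2.2}$$
where $\Lambda$ runs over the components of $\operatorname{SS}(M)$.

If $V'\subset V$, then $\rho(V')\le\rho(V)$. To see this, assume both are irreducible and take a resolution $\tilde V\to V$. The form $\Omega^{\rho(V)+1}$ vanishes on $\tilde V$. It therefore vanishes on a smooth locally closed subvariety of $\tilde V$ dominating $V'$. By generic smoothness, it vanishes on the smooth locus of $V'$.

Consequently, for a short exact sequence $0\to M'\to M\to M''\to0$,
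$$\delta(M)=\max\big(\delta(M'),\delta(M'')\big).\tag{2.3}$$

**Lemma 2.1.** *Let $J\subset H$ be a two-sided ideal.*

1. *$\operatorname{SS}(H/J)=\bigcup_iT^*Y_i$ for certain flats $Y_i$, and $\bigcup_i Y_i$ is the zero set of $J\cap\mathcal O(X)^W$.*
2. *$\operatorname{GK}(H/J)\le2k$ if and only if $J$ contains a power of $\mathfrak a_k$.*
3. *If $J$ kills a finitely generated module $M$, then $2k(\Lambda)\le \operatorname{GK}(H/J)$ for every component $\Lambda$ of $\operatorname{SS}(M)$.*

*Proof.* The annihilator of $\operatorname{gr}(H/J)$ in $A$ is $A\cap\operatorname{gr}J$. This is a graded Poisson ideal with degree zero part $J\cap\mathcal O(X)^W$, which gives (1).

The $W$-stable ideal $J\cap \mathcal O(X)$ has the same zero set as its invariants. So both conditions in (2) say that $\dim Y_i\le k$ for all $i$.

In (3), $\Lambda$ lies in some $T^*Y_i$, and hence $Y_\Lambda\subset Y_i$. ∎

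## 3. A nilpotence lemma

From now on, "complete" means $\hbar$-adically complete and separated. The proof below borrows the idea of normalizing an operator by its slope from the theory of isocrystals.

**Lemma 3.1.** *Let $R$ be a complete $\hbar$-torsion-free $\mathbb F[\hbar]$-algebra such that $R_0=R/\hbar R$ is commutative, Noetherian and local. Let $L$ be a finitely generated $\hbar$-torsion-free $R$-module with $L/\hbar L$ of finite length. Suppose that $e,t\in\operatorname{End}_R(L)$ satisfy*
$$[e,t]=\hbar t,$$
*and that $e$ is nilpotent on $L/\hbar L$. Then $t$ is nilpotent on $L$.*

*Proof.* The ring $R$ is Noetherian, and its finitely generated modules are complete. Write $\ell$ for length over $R$. We use induction on $r=\ell(L/\hbar L)$. Call an $R$-submodule *stable* if $e$ and $t$ preserve it.

Suppose there is a stable submodule $0\ne L'\ne L$ with $L/L'$ $\hbar$-torsion-free. Then the induction hypothesis applies to $L'$ and $L/L'$, and we are done. So assume there is none. By saturating, we see that every nonzero stable submodule of $L$ contains $\hbar^aL$ for some $a$. We suppose that $t\ne0$ and derive a contradiction.

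*Step 1: normalizing $t$.* The kernel and image of $t$ are stable. Hence $t$ is injective and $d=\ell(L/tL)$ is finite. So
$$u=\hbar^{-d}t^r$$
is an automorphism of $L[\hbar^{-1}]$, and $[e,u]=r\hbar u$.

Call a submodule of $L[\hbar^{-1}]$ *commensurable* if it lies between $\hbar^aL$ and $\hbar^{-a}L$ for some $a$. For two such submodules, put
$$[L':L'']=\ell\big(L'/(L'\cap L'')\big)-\ell\big(L''/(L'\cap L'')\big).$$
This index is additive and invariant under automorphisms. Hence
$$[L':uL']=[L:uL]=rd-dr=0.$$
In particular, for commensurable $L'$, an inclusion between $L'$ and $uL'$ in either direction is an equality.

*Step 2: a commensurable submodule preserved by $u^{\pm1}$.* Put
$$L_m=\bigcap_{i=0}^mu^iL,\qquad L_\infty=\bigcap_mL_m.$$
These submodules are stable, because $eu^i=u^i(e+ir\hbar)$. Each $L_m$ is commensurable.

Suppose that $L_\infty=0$. We use Chevalley's argument. For fixed $a$, the images of the $L_m$ in the finite length module $L/\hbar^aL$ stabilize to a submodule $E_a$. The maps $E_{a+1}\to E_a$ are surjective, and
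$$\varprojlim E_a\subset\bigcap_{m}\bigcap_a(L_m+\hbar^aL)=L_\infty=0.$$
Thus every $E_a$ is zero. It follows that $L_m\subset u^{-1}L$ for some $m$. Then
$$uL_m\subset L\cap uL\cap\dots\cap u^{m+1}L\subset L_m .$$
By Step 1, $uL_m=L_m$. This gives $0\ne L_m\subset L_\infty$, a contradiction.

So $L_\infty\neq 0$. Being stable, it is commensurable. Since $u^{-1}L_\infty\subset L_\infty$, Step 1 gives $uL_\infty=L_\infty$.

For every $a$, some power of $e$ maps $L$ into $\hbar^aL$. Hence $e$ is nilpotent on $L_\infty/\hbar L_\infty$.

*Step 3: applying Gabber's theorem.* Form the Ore extension
$$C=R[u^{\pm1}][e;\,r\hbar u\,\partial_u].$$
It acts on $L_\infty$, and $C/\hbar C=R_0[u^{\pm1},e]$. Let $I\subset C/\hbar C$ be the radical of the annihilator of $L_\infty/\hbar L_\infty$. This is a proper ideal containing $e$ and the maximal ideal of $R_0$.

The quotient by $I$ has finite length over $R_0$, since $\operatorname{End}_{R_0}(L_\infty/\hbar L_\infty)$ does. So it equals $\kappa[u^{\pm1}]/(g)$, where $\kappa$ is the residue field of $R_0$, and $g\in\kappa[u]$ is nonconstant and squarefree with $g(0)\ne0$.

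Any lift $\tilde g\in R_0[u]$ lies in $I$. By Gabber's theorem,
$$\{e,\tilde g\}=ru\,\tilde g'\in I.$$
Thus $g$ divides $ug'$. This is impossible in characteristic zero. ∎

## 4. From microlocal support to annihilators

### 4.1. Lattices

Let $\Lambda\subset T^*X$ be closed and irreducible, but not necessarily conic. Let $\mathfrak q\subset A$ be the prime ideal of functions vanishing on $\Lambda$.

A *$\Lambda$-lattice* is a complete $\hbar$-torsion-free $\mathsf H$-module $L$ such that $A\setminus\mathfrak q$ acts invertibly on $L/\hbar L$, and $L/\hbar L$ has finite length over $A_{\mathfrak q}$.

Lattices arise from the usual algebraic microlocalization. Let $S\subset B$ be the preimage of $A\setminus\mathfrak q$. For $b\in S$ we have $(\operatorname{ad}b)^m=0$ on $\mathsf H/\hbar^m\mathsf H$. So $S$ is a two-sided denominator set in that ring. For an $\hbar$-torsion-free $\mathsf H$-module $P$, put
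$$P_\Lambda=\varprojlim_m S^{-1}(P/\hbar^mP).$$
Localize the exact sequences
$$0\to P/\hbar^mP\xrightarrow{\hbar^a}P/\hbar^{m+a}P\to P/\hbar^aP\to0$$
and pass to the limit over $m$. This shows that $P_\Lambda$ is complete and $\hbar$-torsion-free, with
$$P_\Lambda/\hbar P_\Lambda=(P/\hbar P)_{\mathfrak q}.$$
If this module has finite length, then $P_\Lambda$ is a $\Lambda$-lattice.

**Theorem 4.1.** *There is an integer $N\geq 1$, depending only on the slices of $X$, such that*
$$\mathfrak a_{k(\Lambda)}^NL=0$$
*for every $\Lambda$ and every $\Lambda$-lattice $L$.*

### 4.2. Reduction to a product

A *model* is a $G$-variety $Y\times\mathfrak h$ of the following kind. The variety $Y$ is smooth, connected and affine, with trivial action. The space $\mathfrak h$ is a representation with $\mathfrak h^G=0$. The twist is pulled back from $Y$.

The Rees algebra of a model is
$$\mathsf D\otimes_{\mathbb F[\hbar]}\mathsf H_c(\mathfrak h,G),$$
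where $\mathsf D$ is the Rees algebra of $D_\omega(Y)$. Its cotangent bundle is $T^*Y\times\mathfrak h\times\mathfrak h^*$. If $l=\dim Y$, then $\mathfrak a_k(Y\times\mathfrak h)$ is generated by $\mathfrak a_{k-l}(\mathfrak h)$.

**Lemma 4.2.** *Let $L$ be a $\Lambda$-lattice, and let $G$ be the pointwise stabilizer of the image of $\Lambda$ in $X$. Then there exist:*

- *a model $X'=Y\times\mathfrak h$ for which $(G,\mathfrak h,c)$ is a slice of $X$;*
- *an irreducible closed set $\Lambda'\subset T^*Y\times\{0\}\times\mathfrak h^*$ with $G_{\Lambda'}=W_\Lambda$ and $k(\Lambda')=k(\Lambda)$;*
- *a $\Lambda'$-lattice $L'$ such that, for all $k$ and $N$, the equality $\mathfrak a_k(X')^NL'=0$ implies $\mathfrak a_k(X)^NL=0$.*

*Proof. Step 1: coordinates.* Choose a point $x$ in the image of $\Lambda$ with $W_x=G$. Write $T_xX=\mathbb F^l\oplus\mathfrak h$, with $G$ acting trivially on $\mathbb F^l$ and $\mathfrak h^G=0$. An equivariant splitting of $\mathfrak m_x\to\mathfrak m_x/\mathfrak m_x^2$ gives a $G$-map
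$$(z,t):X\to\mathbb F^l\times\mathfrak h$$
that is étale at $x$ and sends $x$ to $0$.

Choose a $G$-stable affine neighbourhood $X^\circ$ of $x$ such that:

1. $(z,t)$ is étale on $X^\circ$;
2. $X^\circ$ meets only those flats that contain $x$;
3. $(X^\circ)^{G'}=X^\circ\cap t^{-1}(\mathfrak h^{G'})$ for every $G'\le G$.

The last condition can be met because $X^{G'}\subset t^{-1}(\mathfrak h^{G'})$, and both are smooth at $x$ with the same tangent space.

Put $Y=(X^\circ)^G=\{t=0\}$. Each $x'\in X^\circ$ satisfies $W_{x'}=G_{t(x')}$. The reflection hypersurfaces of $X^\circ$ are given by $\alpha_w(t)=0$, where $w$ is a reflection of $\mathfrak h$ and the linear form $\alpha_w$ defines $\mathfrak h^w$.

We also have $X_{\le k}\cap X^\circ=X^\circ\cap t^{-1}(\mathfrak h_{\le k-l})$. Since $t$ is smooth on $X^\circ$,
$$\mathfrak a_k(X)\,\mathcal O(X^\circ)=t^*\big(\mathfrak a_{k-l}(\mathfrak h)\big)\,\mathcal O(X^\circ).\tag{4.1}$$

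*Step 2: passing from $W$ to $G$.* The map $\tilde X=W\times^GX^\circ\to X$ is étale and preserves stabilizers. By §2.1(a),
$$P=\mathcal O(\tilde X)^W\otimes_{\mathcal O(X)^W}L$$
is a module over the Rees algebra of $H(\tilde X,W)$. It is $\hbar$-torsion-free by flatness. Also
$$P/\hbar P=\tilde A\otimes_A L/\hbar L,$$
where $\tilde A=\mathcal O(T^*X^\circ)^G$ is étale over $A$.

Put $\Lambda^\circ=\Lambda\cap T^*X^\circ\subset T^*\tilde X$. Its prime $\mathfrak q^\circ\subset\tilde A$ lies over $\mathfrak q$. The map $A_{\mathfrak q}\to\tilde A_{\mathfrak q^\circ}$ is faithfully flat and unramified. So $P_{\Lambda^\circ}$ is a lattice, and the map $L\to P_{\Lambda^\circ}$ is injective modulo $\hbar$. It is therefore injective, because its source is separated and its target is $\hbar$-torsion-free.

Let $\epsilon$ be the characteristic function of $X^\circ\subset\tilde X$, and put $L'=\epsilon P_{\Lambda^\circ}$. By §2.1(b), this is a $\Lambda^\circ$-lattice for $(X^\circ,G)$. Its $W$-translates span $P_{\Lambda^\circ}$. By (4.1),
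$$t^*\big(\mathfrak a_{k-l}(\mathfrak h)\big)^NL'=0\quad\Longrightarrow\quad\mathfrak a_k(X)^NL=0.\tag{4.2}$$

*Step 3: splitting the algebra.* For $a\in\mathbb F^l\oplus\mathfrak h$, let $\partial_a$ be the lift to $X^\circ$ of the constant vector field $a$. Extend each $\alpha_w$ by zero on $\mathbb F^l$, and put
$$D_a=\nabla_{\partial_a}+\sum_w\tilde c(w)\frac{\alpha_w(a)}{\alpha_w(t)}(w-1).$$
Then $gD_ag^{-1}=D_{ga}$ for $g\in G$, and
$$[D_a,\phi]=\partial_a\phi+\sum_w\tilde c(w)\alpha_w(a)\frac{w(\phi)-\phi}{\alpha_w(t)}\,w,\qquad [D_a,D_b]=\omega(\partial_a,\partial_b).\tag{4.3}$$
In the last formula, the terms other than $[\nabla_{\partial_a},\nabla_{\partial_b}]$ are the same as for $\omega=0$. They cancel by the commutativity of Dunkl operators [DO].

Let $\mathfrak t\subset \mathcal O(X^\circ)$ be the ideal of $Y$, and let $\hat{\mathcal O}$ be the $\mathfrak t$-adic completion. The invariants in $\mathfrak t$ lie in $\mathfrak q^\circ$, so a power of $\mathfrak t$ kills $L'/\hbar L'$. Hence $\hat{\mathcal O}$ acts on $L'$. By continuity, (4.3) holds on $L'[\hbar^{-1}]$ for all $\phi\in\hat{\mathcal O}$.

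By Taylor's formula, the common kernel in $\hat{\mathcal O}$ of the $\partial_a$ with $a\in\mathfrak h$ maps isomorphically onto $\mathcal O(Y)$. This gives an equivariant identification
$$\hat{\mathcal O}=\mathcal O(Y)[[t]],$$
under which the $\partial_a$ are the coordinate vector fields.

Let $\omega_Y$ be the pullback of $\omega|_Y$ to this formal product. The formal Poincaré lemma gives a 1-form $\theta$ with $\omega+d\theta=\omega_Y$. By averaging, we may take $\theta$ to be $G$-invariant. Put
$$\theta_a=\theta(\partial_a),\qquad D'_a=D_a+\theta_a.$$

For each reflection $w$ there is a vector $v_w$ with $wa-a=\alpha_w(a)v_w$ for all $a$. So $w(\theta_a)-\theta_a=\alpha_w(a)\theta_{v_w}$. The reflection terms in $[D_a,\theta_b]-[D_b,\theta_a]$ therefore cancel, and
$$[D'_a,D'_b]=\omega_Y(\partial_a,\partial_b).$$
The other relations are unchanged when $D_a$ is replaced by $D'_a$.

It follows that $\mathcal O(Y)$ and the $\hbar D'_a$ with $a\in\mathbb F^l$ satisfy the defining relations of $\mathsf D$. Likewise $G$, the $t_i$, and the $\hbar D'_a$ with $a\in\mathfrak h$ satisfy those of $\mathsf H_c(\mathfrak h,G)$. The two families commute. So the Rees algebra of the model $X'=Y\times\mathfrak h$ acts on $L'$.

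*Step 4: the support.* The operators $\hbar D'_a$ and $\hbar D_a$ agree on $L'/\hbar L'$. So, for large $m$, the algebras $\mathcal O(T^*X^\circ)$ and $\mathcal O(T^*X')$ act on $L'/\hbar L'$ through their common equivariant quotient
$$E=(\hat{\mathcal O}/\mathfrak t^m\hat{\mathcal O})\otimes\operatorname{Sym}(\mathbb F^l\oplus\mathfrak h).$$
Both rings of invariants surject onto $E^G$.

Let $\Lambda'$ be $\Lambda^\circ\subset\operatorname{Spec}E$, regarded as a subvariety of $T^*X'$. Then $L'$ is a $\Lambda'$-lattice. We have $G_{\Lambda'}=W_\Lambda$ and
$$k(\Lambda')=l+\dim\mathfrak h^{W_\Lambda}=k(\Lambda).$$
The last assertion of the lemma is (4.2). ∎

### 4.3. Proof of Theorem 4.1

**Case 1: $X=Y\times\mathfrak h$ is a model and $\Lambda\subset T^*Y\times\{0\}\times\{0\}$.**

Here $\mathfrak a_{k(\Lambda)}$ is generated by the $t_i$. Let $\mathfrak p\subset\mathcal O(T^*Y)$ be the prime of $\Lambda$. Let $R=\mathsf D_\Lambda$ be the ring obtained by microlocalizing $\mathsf D$ as in §4.1, so that $R/\hbar R=\mathcal O(T^*Y)_{\mathfrak p}$.

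The ring $R$ acts on $L$ and commutes with $\mathsf H_c(\mathfrak h,G)$. The primes $\mathfrak p$ and $\mathfrak q$ have the same residue field, so $L/\hbar L$ has finite length over $R$. By completeness, $L$ is finitely generated over $R$.

The Euler element of $H_c(\mathfrak h,G)$ has the form
$$\mathrm{eu}=\sum_it_iy_i+\zeta=\sum_iy_it_i+\zeta',\qquad\zeta,\zeta'\in\mathbb FG.$$
It satisfies $[\mathrm{eu},t_i]=t_i$ and $[\mathrm{eu},y_i]=-y_i$.

Put $e=\hbar\,\mathrm{eu}$. Its class modulo $\hbar$ is the pairing on $\mathfrak h\times\mathfrak h^*$, which lies in $\mathfrak q$. So $e$ is nilpotent on $L/\hbar L$. Apply Lemma 3.1 to the pairs $(e,t_i)$ and $(-e,\hbar y_i)$. We find that all $t_i$ and $y_i$ are nilpotent on $L[\hbar^{-1}]$. By PBW, $H_c(\mathfrak h,G)$ acts on $L[\hbar^{-1}]$ through a finite-dimensional quotient.

It remains to bound the exponent uniformly. Let $\lambda$ be an eigenvalue of $\mathrm{eu}$ on a finite-dimensional module. By applying the $y_i$ to an eigenvector, we reach a nonzero vector killed by all of them. So $\lambda-n$ is an eigenvalue of $\zeta$ on $\mathbb FG$ for some integer $n\ge0$. Similarly, $\lambda+n'$ is an eigenvalue of $\zeta'$ for some integer $n'\ge0$.

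Thus $\lambda$ lies in a finite set $\Sigma$ depending only on $(G,\mathfrak h,c)$. Each $t_i$ raises generalized eigenvalues by $1$. Hence all monomials of degree $|\Sigma|+1$ in the $t_i$ kill every finite-dimensional module. In particular, they kill $L$.

**Case 2: $\Lambda$ and its image in $X$ have the same pointwise stabilizer.**

Apply Lemma 4.2. The resulting $\Lambda'$ is fixed pointwise by $G$, so it lies in $T^*Y\times\{0\}\times\{0\}$. Case 1 applies. For $N$ we take the maximum of its exponents over the slices of $X$.

**Case 3: the general case.**

By Lemma 4.2, we may assume that $X=Y\times\mathfrak h$ is a model and that $\Lambda\subset T^*Y\times\{0\}\times\mathfrak h^*$. We need an exponent depending only on $(G,\mathfrak h,c)$. Put $n=k(\Lambda)-\dim Y$, so $0\le n\le\dim\mathfrak h$.

The Fourier transform identifies $\mathsf H_c(\mathfrak h,G)$, as an $\mathbb F[\hbar]$-algebra, with the Rees algebra of a rational Cherednik algebra on $\mathfrak h^*$. The $\hbar y_i$ become the coordinate functions, and the $-t_i$ become $\hbar$ times the Dunkl operators.

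So $L$ is a lattice for the model $Y\times\mathfrak h^*$. The corresponding subvariety has the same value of $k$. It lies in the product of $T^*Y$ with the zero section of $T^*\mathfrak h^*$. It therefore has the same pointwise stabilizer as its image in $Y\times\mathfrak h^*$.

By Case 2, the ideal $\mathfrak a_n(\mathfrak h^*)^{N_1}$, evaluated at the $\hbar y_i$, kills $L$. Here $N_1$ depends only on $(G,\mathfrak h,c)$. This ideal is homogeneous, so it also kills $L[\hbar^{-1}]$ when evaluated at the $y_i$. Let $J\subset H_c(\mathfrak h,G)$ be the two-sided ideal it generates.

Lemma 2.1(2) for $\mathfrak h^*$ gives $\operatorname{GK}(H_c(\mathfrak h,G)/J)\le2n$. The same lemma for $\mathfrak h$ now gives $J\supset\mathfrak a_n(\mathfrak h)^{N_2}$ for some $N_2$. Hence $\mathfrak a_{k(\Lambda)}(X)^{N_2}L=0$.

The ideal $J$ depends only on $(G,\mathfrak h,c)$ and $n$. So $N_2$ can be chosen uniformly. ∎

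### 4.4. The consequence for modules

Fix $N$ as in Theorem 4.1, and put
$$J_k=H\mathfrak a_k^NH.$$
By Lemma 2.1, $\operatorname{GK}(H/J_k)\le2k$.

**Proposition 4.3.** *Let $M$ be a finitely generated $H$-module. If $\Lambda$ is a component of $\operatorname{SS}(M)$ with $k(\Lambda)\le k$, then $\Lambda\not\subset\operatorname{SS}(J_kM)$.*

*Proof.* Let $P=\bigoplus_i M_{\le i}\hbar^i$ be the Rees module of a good filtration. Since $\Lambda$ is a component, $P_\Lambda$ is a $\Lambda$-lattice. By Theorem 4.1, the map $P\to P_\Lambda$ kills $\mathsf H\mathfrak a_k^NP$.

Let $m\in J_kM\cap M_{\le i}$. Then $m\hbar^{i+a}\in\mathsf H\mathfrak a_k^NP$ for large $a$. Since $P_\Lambda$ is $\hbar$-torsion-free, $m\hbar^i$ maps to zero in it. So the class of $m$ in $\operatorname{gr}_iM$ vanishes in $(\operatorname{gr}M)_{\mathfrak q}$.

Thus $\operatorname{gr}(J_kM)_{\mathfrak q}=0$ for the induced filtration, which is good. ∎

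## 5. The Bernstein inequality and finite length

**Proof of Theorem B(1).** Suppose $\operatorname{GK}(M)\le k$. By (2.2), every component of $\operatorname{SS}(M)$ has $k(\Lambda)\le k$. Proposition 4.3 gives $\operatorname{GK}(J_kM)\le k-1$. Iterating, we see that
$$I_k=J_0J_1\cdots J_k$$
kills $M$. This ideal contains $\mathfrak a_k^{(k+1)N}$, so $\operatorname{GK}(H/I_k)\le2k$.

If $M$ is holonomic, a component of maximal dimension has $k(\Lambda)=\operatorname{GK}(M)$. Lemma 2.1(3) then gives the reverse inequality. ∎

**Proof of Theorem B(2).** Let $Q$ be a nonzero quotient of $M$, and let $\Lambda$ be a component of $\operatorname{SS}(Q)$ of maximal dimension. By (2.2), (2.3) and Lemma 2.1(3),
$$\delta(M)\ge\delta(Q)\ge\dim\Lambda-k(\Lambda)\ge\operatorname{GK}(Q)-\tfrac12\operatorname{GK}(H/\operatorname{Ann}Q).$$

Conversely, let $\Lambda$ be a component of $\operatorname{SS}(M)$ attaining the maximum in (2.2). Put $Q=M/J_{k(\Lambda)}M$. By Proposition 4.3, $\Lambda\subset\operatorname{SS}(Q)$. So $\operatorname{GK}(Q)\ge\dim\Lambda$, while $\operatorname{GK}(H/\operatorname{Ann}Q)\le2k(\Lambda)$. ∎

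**Proof of Theorem B(3).** Let $J=\operatorname{Ann}M$, which is a prime ideal. Let $f\in\mathcal O(X)^W$. Since $\operatorname{ad}f$ is locally nilpotent, the elements of $H/J$ killed on the left by a power of $f$ form a two-sided ideal. It is finitely generated as a right ideal, so a single power of $f$ kills it. By primeness, left multiplication by $f$ on $H/J$ is either injective or nilpotent.

Hence $J\cap\mathcal O(X)^W$ is primary. By Lemma 2.1(1), $\operatorname{SS}(H/J)=W\cdot T^*Y$ for a single flat $Y$.

Let $\Lambda$ be a component of $\operatorname{SS}(M)$. Then $Y_\Lambda\subset wY$ for some $w\in W$. By Proposition 4.3 and simplicity, $J_{k(\Lambda)}M=0$, so $\dim Y\le k(\Lambda)$. Therefore $Y_\Lambda=wY$. The general point of $\Lambda$ thus lies over the leaf attached to $Y$. Coisotropy was shown in §2.3. ∎

**Proof of Theorem B(4).** Write $\operatorname{SS}_b$ for singular support with respect to the Bernstein filtration. Then $\dim\operatorname{SS}_b(M)=\operatorname{GK}(M)$. We check the other ingredients of the proof of B(2).

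Take a good Bernstein filtration on $M$, with Rees module $P=\bigoplus_iM_{\le i}\tau^i$. Let the generators $\hbar,\ t_i,\ \hbar y_i,\ w$ of $\mathsf H$ act by $\tau^2,\ \tau t_i,\ \tau y_i,\ w$. This makes $P$ a finitely generated $\hbar$-torsion-free $\mathsf H$-module. The quotient $P/\hbar P$ is an extension of two copies of $\operatorname{gr}M$.

So Gabber's theorem for $B$ gives (2.2) for $\operatorname{SS}_b$. The proof of Proposition 4.3 also applies to $P$, because $\mathfrak a_k$ is homogeneous.

Finally, every two-sided ideal $J$ is graded by $\operatorname{ad}(\mathrm{eu})$. On homogeneous elements the two filtrations give the same principal symbol. Hence $\operatorname{SS}_b(H/J)=\operatorname{SS}(H/J)$, and Lemma 2.1(3) holds for $\operatorname{SS}_b$.

The formula in B(2) therefore computes $\rho(\operatorname{SS}_b(M))$ as well. Its right side involves no filtration. ∎

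**Proposition 5.1.** *Every holonomic $H$-module has finite length.*

*Proof.* Let $M\neq 0$ be holonomic. Since $M$ is Noetherian, it suffices to show that every descending chain $M_1\supset M_2\supset\cdots$ stabilizes. We use induction on $d=\operatorname{GK}(M)$.

Multiplicities along the $d$-dimensional components of $\operatorname{SS}(M)$ are nonnegative integers, and they are additive in short exact sequences. After discarding finitely many terms, we may therefore assume that $\operatorname{GK}(M_1/M_i)<d$ for all $i$. If $d=0$, we are done.

Otherwise, by B(1), every $M_i$ contains $I_{d-1}M_1$. The module $Q=M_1/I_{d-1}M_1$ is holonomic. By Lemma 2.1(3), each component of $\operatorname{SS}(Q)$ satisfies
$$\dim\Lambda=k(\Lambda)\le d-1.$$
By induction $Q$ has finite length, so the chain stabilizes. ∎

## 6. Direct images

Fix $f\in\mathcal O(X)^W$. The defect of a finitely generated $H_f$-module is computed in $T^*X_f$.

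### 6.1. The defect bound

Call an $H$-module *$p$-small* if all its finitely generated submodules have defect at most $p$. By (2.3) and Noetherianity, this property passes to subquotients, extensions and sums.

**Lemma 6.1.** *Let $M\ne0$ be a finitely generated $H_f$-module with $\delta(M)\le p$. Then $M$ contains a nonzero $p$-small $H$-submodule.*

*Proof.* Choose a nonzero finitely generated $H$-submodule $M_0\subset M$ whose singular support is minimal under inclusion. Let $\Lambda$ be a component of $\operatorname{SS}(M_0)$, and put $k=k(\Lambda)$. By Proposition 4.3 and minimality, $J_kM_0=0$.

So $\mathfrak a_k^N$ kills the $H_f$-submodule $M_1=M_0[f^{-1}]$ of $M$. Lemma 2.1 on $X_f$ gives $\operatorname{GK}(H_f/\operatorname{Ann}M_1)\le2k$. Directly from the definition of GK dimension,
$$\operatorname{GK}_{H_f}(M_1)\ge\operatorname{GK}_H(M_0)\ge\dim\Lambda.$$
By Theorem B(2),
$$p\ge\delta(M_1)\ge\dim\Lambda-k(\Lambda).$$
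This holds for every $\Lambda$, so $\delta(M_0)\le p$. ∎

Let $\mathbb K$ be an algebraic closure of $\mathbb F(s)$. All the preceding results apply to $H_{\mathbb K}=\mathbb K\otimes H$.

There is an automorphism $\psi_s$ of $H_f[s]$ that fixes $s$, the functions and $W$, and sends $D_v$ to $D_v+s\,v(f)/f$. Formally, $\psi_s(h)=f^{-s}hf^s$. It induces the identity on the associated graded algebra.

For a finitely generated $H_f$-module $M$, let $M[s]f^s$ and $M_{\mathbb K}f^s$ be the twists of $M[s]$ and $\mathbb K\otimes M$ by $\psi_s$. As an $(H_f)_{\mathbb K}$-module, $M_{\mathbb K}f^s$ has singular support $\operatorname{SS}(M)_{\mathbb K}$. Its defect is therefore $\delta(M)$.

We use two kinds of maps.

- For $n\in\mathbb Z$, the specialization $M[s]f^s\to M$ given by $v(s)f^s\mapsto f^nv(n)$ is $H$-linear.
- Let $\gamma\in\operatorname{Aut}(\mathbb K/\mathbb F)$ satisfy $\gamma(s)=s+i$ with $i\in\mathbb Z$. Such a $\gamma$ exists for every $i$. The map
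$$\Phi_\gamma:(\lambda\otimes v)f^s\longmapsto(\gamma(\lambda)\otimes f^iv)f^s$$
is a $\gamma$-semilinear bijection of $M_{\mathbb K}f^s$ that commutes with $H$.

**Theorem 6.2.** *Let $M$ be a finitely generated $H_f$-module with $\delta(M)\le p$. Then $M$ is $p$-small as an $H$-module.*

*Proof.* It suffices to find, for each such $M\ne0$, a vector $v\ne0$ for which $H_fv$ is $p$-small. Indeed, this shows that the quotient of $M$ by a maximal $p$-small $H_f$-submodule is zero.

*Step 1: choosing $v$.* Let $T$ be the largest $p$-small $H_{\mathbb K}$-submodule of $M_{\mathbb K}f^s$. By Lemma 6.1 over $\mathbb K$, it is nonzero. Each $\Phi_\gamma$ preserves $T$, because it conjugates singular supports by $\gamma$, and $\Omega$ is defined over $\mathbb F$.

Taking $i=0$ shows that $T$ is stable under $\operatorname{Gal}(\mathbb K/\mathbb F(s))$. By Galois descent and clearing denominators, $T$ contains an element $v(s)f^s$ with $0\ne v(s)\in M[s]$. Choose one of least degree in $s$.

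Apply $\Phi_\gamma$ with $i=-1$, and then multiply by $f$. This gives $v(s-1)f^s\in T$. The polynomial $v(s)-v(s-1)$ has smaller degree than $v(s)$, so it is zero. Hence $v(s)$ is a constant $v\in M$, and
$$\delta(H_{\mathbb K}\,vf^s)\le p.$$

*Step 2: specializing.* Give $P=H[s]\,vf^s$ a good filtration, with $s$ in degree zero. Let $V\subset T^*X\times\mathbb A^1$ be the preimage of the support of $\operatorname{gr}P$. Its geometric generic fibre is $\operatorname{SS}(H_{\mathbb K}vf^s)$.

We claim that $\rho(V_a)\le p$ for all but finitely many $a\in\mathbb F$. Components of $V$ that do not dominate $\mathbb A^1$ may be ignored. A dominant component $V'$ has a dense open subset $V''$ that is smooth over $\mathbb A^1$. The relative form $\Omega^{p+1}$ vanishes on the generic fibre of $V''$, and hence on all of $V''$. For almost all $a$, the fibre $V''_a$ is dense in $V'_a$. This proves the claim.

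Specialization at $s=-n$ gives a surjection $P/(s+n)P\to Hf^{-n}v$. So
$$\operatorname{SS}(Hf^{-n}v)\subset V_{-n}.$$
Thus $\delta(Hf^{-n}v)\le p$ for all large $n$. These submodules increase with $n$ and exhaust $H_fv$. ∎

### 6.2. Finite generation

**Theorem 6.3.** *Let $M$ be a holonomic $H_f$-module. For every $v\in M$ there are $0\ne b(s)\in\mathbb F[s]$ and $D(s)\in H[s]$ with*
$$b(s)\,vf^s=D(s)\,(fv)f^s.$$
*Moreover, $M$ is finitely generated and holonomic as an $H$-module.*

*Proof.* By Theorem 6.2 over $\mathbb K$, the module $H_{\mathbb K}vf^s$ is holonomic. By Proposition 5.1, the descending chain of submodules $H_{\mathbb K}(f^iv)f^s$ stabilizes. So, for some $i$,
$$(f^iv)f^s\in H_{\mathbb K}(f^{i+1}v)f^s.$$
Applying $\Phi_\gamma$ with $\gamma(s)=s-i$ gives $vf^s\in H_{\mathbb K}(fv)f^s$. Apply an $\mathbb F(s)$-linear projection $\mathbb K\to\mathbb F(s)$ to the coefficients, and clear denominators. This yields the functional equation.

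Specializing at $s=-n$ gives $f^{-n}v\in Hf^{-n+1}v$ for all large $n$. So $H_fv$ is finitely generated over $H$. Letting $v$ run over a finite set of $H_f$-generators, we see that $M$ is finitely generated over $H$. It is holonomic by Theorem 6.2. ∎

### 6.3. Proof of Theorem A

Parts (1) and (2) are local on $X/W$, so we may assume that $X$ is affine. Cover $U$ by finitely many sets $X_{f_i}$ with $f_i\in\mathcal O(X)^W$. The modules $R^ij_*M$ are computed by the Čech complex of this cover, which is a complex of $H$-modules. Its terms are finite direct sums of modules $M(X_f)$, where $f$ is a product of some of the $f_i$.

Each $M(X_f)$ is a finitely generated $H_f$-module of defect at most $\delta(M)$. By Theorem 6.2, it is $\delta(M)$-small over $H$. If $M$ is holonomic, then $M(X_f)$ is a holonomic $H$-module by Theorem 6.3. Both properties pass to subquotients, which proves (1) and (2).

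For (3), finite length follows from Proposition 5.1 by using a finite $W$-stable affine cover of $X$.

Finally, let $M$ be irreducible and holonomic on $U$. By (2), $j_*M$ is holonomic, so it has an irreducible submodule $M'$. Since $j_*M$ has no nonzero sections supported outside $U$, we have $M'|_U\ne0$. Hence $M'|_U=M$. ∎
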